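# Limits of functions on cyclic groups and free nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit objects for subsets of cyclic groups of prime order with respect to the densities of all linear configurations. This gives exact minimizers for configurations of arbitrary complexity. We also show that for each $s$ a single nilmanifold is a continuous model for the configurations of complexity at most $s$, and we find the smallest dimension of such a model.

## 1. Introduction

Two facts make graphons useful in extremal graph theory: every convergent graph sequence has a graphon as its limit, and every graphon is such a limit [LSz]. Together they turn an asymptotic extremal problem into a variational problem whose optimum is attained. Szegedy [Sz1] built a theory of this kind for functions on compact abelian groups. He defined a metric $d$ through the Fourier transform and proved that the $[0,1]$-valued functions form a compact space. On this space the density $t(\mathcal L,f)$ of a linear configuration $\mathcal L$ is continuous if $\mathcal L$ has true complexity at most $1$. This covers three term progressions but not longer ones.

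His main application is the following. Let $\rho(\delta,p,\mathcal L)$ be the smallest density of $\mathcal L$ in a subset of $\mathbb Z_p$ of size at least $\delta p$, where $p$ always denotes a prime. In complexity $1$, the number $\liminf_p\rho(\delta,p,\mathcal L)$ is the minimum of $t(\mathcal L,f)$ over $[0,1]$-valued functions of mean $\delta$ on compact abelian groups with torsion-free dual.

Croot [Cr] proved that $\rho(\delta,p,\mathcal L)$ converges for three term progressions, and Candela and Sisask [CSi] extended this to finite complexity. Sisask [Si] expressed Croot's limit as an infimum over functions on the circle. Candela and Szegedy [CSz1] showed that a filtered $2$-torus plays the same role in complexity $2$, and that their notion of modelling fails for the $3$-torus in degree $3$. Limit objects for cubic patterns are known in the form of functions on compact nilspaces that depend on the sequence [Sz2], [CSz2]. For vector spaces over a fixed finite field see [HHH].

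We remove the restrictions on the complexity. Let $X_s$ be the nilmanifold of degree $s$ freely generated by one element in each of the degrees $1,\dots,s$. Let $\Omega_s$ be the inverse limit of all free nilmanifolds of degree $s$. These spaces and the densities on them are defined in chapters 2 and 3.

**Theorem 1.** *Let $s\ge1$, let $\mathcal L$ have complexity at most $s$, and let $0\le\delta\le1$. Then*
$$\lim_{p\to\infty}\rho(\delta,p,\mathcal L)=\min_{f:\Omega_s\to[0,1]}t(\mathcal L,f)=\inf_{f:X_s\to[0,1]}t(\mathcal L,f),$$
*where $f$ has mean $\delta$, and is measurable in the minimum and continuous in the infimum.*

The space $\Omega_1$ is the dual group of $\bigoplus_{\mathbb N}\mathbb Q$, so for $s=1$ the first equality is Szegedy's theorem. The spaces $X_1$ and $X_2$ are the circle and the $2$-torus. The space $X_3$ is the product of a Heisenberg nilmanifold and a circle. For five term progressions, $t(\mathcal L,f)$ is an integral over a $13$-dimensional subnilmanifold of $X_3^5$.

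Theorem 1 follows from an exact description of the possible limits (theorem 2). We also prove that the model $X_s$ is best possible. The precise statements are theorems 3 and 4.

**Theorem.** *The smallest dimension of a nilmanifold that models the joint densities of configurations of complexity at most $s$ in the groups $\mathbb Z_p$ is $\dim X_s$. For $s=1,2,3,\dots$ this is $1,2,4,7,13,22,40,\dots$*

Finally, theorem 5 gives convergence of $\rho(\delta,p,\mathcal L)$ and exact minimizers for every linear configuration, including those of infinite complexity.

As in [Sz1], we work on an ultraproduct. The main new step is a normal form for periodic polynomial sequences $g$ on a nilmanifold. Periodicity turns out to be an integrality condition on $p\,g^{-1}g'$, and only the residue of this polynomial modulo $p$ matters. The deep results that we quote are the inverse theorem for the Gowers norms, the Green–Tao equidistribution theorem and, for theorem 4 only, a stability theorem of Candela and Szegedy. The papers [CSi] and [CSz1] rely on the counting lemma of [GT3], which was later found to require the flag condition (see [A]). We use neither that lemma nor that condition.

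## 2. Free nilmanifolds and their inverse limits

Our Lie algebras are finite dimensional, nilpotent and defined over $\mathbb Q$. Given $\mathfrak g$, we write $G$ for $\mathfrak g\otimes\mathbb R$ with the Baker–Campbell–Hausdorff product. Its identity is $0$. A *lattice* is a discrete cocompact subgroup $\Gamma\le G$ contained in $\mathfrak g$. The quotient $G/\Gamma$ is a *nilmanifold*, and $\mu$ denotes its invariant probability measure.

We use the following standard facts [CG, Chapter 5].

- Given a lattice $\Gamma$ and a basis of $\mathfrak g$, there is $M\in\mathbb N$ such that $\Gamma$ contains all vectors with coordinates in $M\mathbb Z$, and all its elements have coordinates in $M^{-1}\mathbb Z$.
- Lattices are preserved by finite intersections, by intersections with subalgebras and by surjective homomorphisms. The preimage of a lattice under a homomorphism contains a lattice.
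- A finite set that generates $\mathfrak g$ as a Lie algebra generates a lattice as a group.

A *horizontal character* is a linear functional on $\mathfrak g$ that vanishes on $[\mathfrak g,\mathfrak g]$ and is integer valued on $\Gamma$. A *grading* is a decomposition $\mathfrak g=\bigoplus_{i\ge1}\mathfrak g_i$ with $[\mathfrak g_i,\mathfrak g_j]\subseteq\mathfrak g_{i+j}$. A *filtration* of degree at most $s$ is a chain $\mathfrak g=\mathfrak g_{(1)}\supseteq\mathfrak g_{(2)}\supseteq\cdots$ with $[\mathfrak g_{(i)},\mathfrak g_{(j)}]\subseteq\mathfrak g_{(i+j)}$ and $\mathfrak g_{(s+1)}=0$. A grading gives the filtration $\mathfrak g_{(i)}=\bigoplus_{l\ge i}\mathfrak g_l$.

**Definition 2.1.** Let $\mathfrak f_{s,r}$ be the free Lie algebra on generators $e_{ij}$ ($1\le i\le s$, $1\le j\le r$), where $e_{ij}$ has degree $i$, modulo all brackets of degree greater than $s$. Let $F_{s,r}$ be its group. We put $X_s=F_{s,1}/\Gamma_s$, where $\Gamma_s$ is generated by $e_{11},\dots,e_{s1}$.

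Let $d_i$ be the dimension of the degree $i$ part of $\mathfrak f_{s,1}$, for $s\ge i$. The Poincaré–Birkhoff–Witt theorem gives $\prod_i(1-z^i)^{-d_i}=(1-z)/(1-2z)$. By Möbius inversion,
$$\dim X_s=-1+\sum_{i=1}^s\frac1i\sum_{l\mid i}\text{Möb}(l)\,2^{i/l}.$$

For $s\le s'$ and $r\le r'$ there is a natural projection $\mathfrak f_{s',r'}\to\mathfrak f_{s,r}$. It induces a map $F_{s',r'}/\Gamma'\to F_{s,r}/\Gamma$ whenever it sends $\Gamma'$ into $\Gamma$. These maps form a countable directed inverse system.

**Definition 2.2.** The compact metrizable space $\Omega$ is the inverse limit of the spaces $F_{s,r}/\Gamma$ over all $s,r,\Gamma$. We call these spaces its *levels*. The inverse limit with $s$ fixed is the factor $\Omega_s$.

For $\lambda\in\mathbb Q^\times$, multiplication by $\lambda^i$ in degree $i$ is an automorphism $\Delta_\lambda$ of $\mathfrak f_{s,r}$. It maps $F_{s,r}/\Gamma$ to $F_{s,r}/\Delta_\lambda\Gamma$. In this way $\mathbb Q^\times$ acts on $\Omega$ and preserves the limit measure $\mu$.

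## 3. Densities of linear configurations in functions on nilmanifolds

A *linear configuration* is a finite set $\mathcal L=\{L_1,\dots,L_k\}$ of nonzero linear forms in $n$ variables with integer coefficients. For a system $\mathcal F=(f_j)_{j=1}^k$ of functions on $\mathbb Z_p$ put
$$t(\mathcal L,\mathcal F)=\mathbb E_{x\in\mathbb Z_p^n}\prod_j f_j(L_j(x)).$$
We write $t(\mathcal L,f)$ if all $f_j$ equal $f$, and $t(\mathcal L,S)$ if $f=1_S$.

Let $V_i=V_i(\mathcal L)\subseteq\mathbb Q^k$ be the span of the vectors $\mathcal L(x)^i=(L_1(x)^i,\dots,L_k(x)^i)$ with $x\in\mathbb Z^n$. By polarization, $V_i$ is spanned by the coordinatewise products of $i$ vectors from $V_1$. Hence $V_iV_j$ spans $V_{i+j}$.

We say that $\mathcal L$ has *complexity at most $s$* if $V_{s+1}=\mathbb Q^k$, that is, if the powers $L_j^{s+1}$ are linearly independent. This holds whenever the true complexity [GW] of $\mathcal L$ in large groups $\mathbb Z_p$ is at most $s$. Indeed, a nontrivial integer relation $\sum c_jL_j^{s+1}=0$ gives functions $e^{2\pi ic_jx^{s+1}/p}$ of density $1$, one of which has $U_{s+1}$ norm $o(1)$. The complexity is finite exactly when no two forms are proportional.

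For a graded nilmanifold $X=G/\Gamma$ define the subalgebra
$$\mathfrak g^{\mathcal L}=\sum_i\mathfrak g_i\otimes V_i\ \subseteq\ \mathfrak g\otimes\mathbb Q^k=\mathfrak g^k.\tag{1}$$
Let $X^{\mathcal L}\subseteq X^k$ be the corresponding subnilmanifold, and let $\mu^{\mathcal L}$ be its invariant measure. For bounded measurable functions put
$$t(\mathcal L,\mathcal F)=\int\prod_jf_j(y_j)\,d\mu^{\mathcal L}(y).$$

On a filtered nilmanifold we use $\mathfrak g_{(i)}$ in place of $\mathfrak g_i$ in (1). This gives the Leibman nilmanifold of [GT3] and [CSz1], while the graded version is in the spirit of Altman's construction [A]. We use the filtered version only when $\mathcal L$ is *translation invariant*, meaning that $(1,\dots,1)\in V_1$. Then $V_i\subseteq V_{i+1}$, so the two definitions agree on graded nilmanifolds.

The measures $\mu^{\mathcal L}$ on the levels of $\Omega$ are compatible. Hence densities are defined on $\Omega$ and $\Omega_s$, and they are unchanged when a function is lifted from a level. Every marginal of $\mu^{\mathcal L}$ is $\mu$, so for functions bounded by $1$,
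$$|t(\mathcal L,\mathcal F)-t(\mathcal L,\mathcal F')|\le\sum_j\|f_j-f_j'\|_1.\tag{2}$$

**Lemma 3.1.** *Let $\mathcal L$ have complexity at most $s$. On a graded or filtered nilmanifold, $t(\mathcal L,f)$ equals the density in the function obtained by averaging $f$ over the fibres of $G/\Gamma\to G/G_{(s+1)}\Gamma$. On $\Omega$ we have $t(\mathcal L,f)=t(\mathcal L,\mathbb E(f|\Omega_s))$.*

*Proof.* Some vector in $V_1$ has no zero coordinate, so $V_i=\mathbb Q^k$ for all $i>s$. Hence $\mu^{\mathcal L}$ is invariant under $G_{(s+1)}^k$, which proves the first claim. The maps between levels of $\Omega$ are surjective on the subgroups $G_{(s+1)}$. Thus for a function on a level, the fibre average is $\mathbb E(f|\Omega_s)$. The second claim follows by approximation and (2). ∎

Our main theorem is the following.

**Theorem 2.** *(a) Let $p_m\to\infty$ and $f_m:\mathbb Z_{p_m}\to[0,1]$. There is a measurable $f:\Omega\to[0,1]$ and a subsequence along which $t(\mathcal L,f_m)\to t(\mathcal L,f)$ for every $\mathcal L$ of finite complexity.*

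*(b) For every measurable $f:\Omega\to[0,1]$ there are sets $S_p\subseteq\mathbb Z_p$, one for each prime, such that $t(\mathcal L,S_p)\to t(\mathcal L,f)$ for every $\mathcal L$ of finite complexity.*

If a small error is allowed, then one level of $\Omega$ is enough.

**Theorem 3.** *Fix $\epsilon>0$ and finitely many configurations of complexity at most $s$. The following holds for all large $p$. For every $f:\mathbb Z_p\to[0,1]$ there is a continuous $f':X_s\to[0,1]$ with $|t(\mathcal L,f)-t(\mathcal L,f')|\le\epsilon$ for each of these configurations. Conversely, for every measurable $f':X_s\to[0,1]$ there is an $f:\mathbb Z_p\to\{0,1\}$ satisfying the same inequalities.*

**Theorem 4.** *For every $s\geq 1$ there are sets $S_p\subseteq\mathbb Z_p$, whose densities of finite complexity converge, with the following property. Suppose that $Y=G/\Gamma$ is a filtered nilmanifold and that measurable functions $f_m:Y\to[0,1]$ satisfy*
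$$\lim_m t(\mathcal L,f_m)=\lim_p t(\mathcal L,S_p)$$
*for all translation invariant $\mathcal L$ of complexity at most $s$. Then $F_{s,1}$ is a quotient of the Lie group $G$.*

So no graded or filtered nilmanifold of smaller dimension can replace $X_s$ in theorem 3. For $s\ge3$, no torus of any dimension can.

Proportional forms require a richer limit object. Let $\mathbb Q^\times$ act on $\Sigma=\{0,1\}^{\mathbb Q^\times}$ by $(\lambda\xi)(\nu)=\xi(\lambda\nu)$. A *decoration* is a $\mathbb Q^\times$-invariant probability measure $\kappa$ on $\Omega\times\Sigma$ with first marginal $\mu$. For finite $\Lambda\subseteq\mathbb Q^\times$, let $\kappa_\Lambda(y)$ be the conditional probability, given $y\in\Omega$, that $\xi=1$ on $\Lambda$. Invariance gives
$$\kappa_\Lambda(\Delta_\nu y)=\kappa_{\nu\Lambda}(y)\quad\text{for almost every }y.\tag{3}$$

Any configuration can be written uniquely as $\mathcal L=\{\lambda L_j:j\le k,\ \lambda\in\Lambda_j\}$, where the $\Lambda_j$ are nonempty and the $L_j$ are distinct primitive forms with positive first nonzero coefficient. Then $\mathcal L_0=\{L_1,\dots,L_k\}$ has finite complexity. We define
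$$t(\mathcal L,\kappa)=t\bigl(\mathcal L_0,(\kappa_{\Lambda_j})_j\bigr).$$

**Theorem 5.** *(a) If $p_m\to\infty$ and $S_m\subseteq\mathbb Z_{p_m}$, then there is a decoration $\kappa$ and a subsequence along which $t(\mathcal L,S_m)\to t(\mathcal L,\kappa)$ for every $\mathcal L$.*

*(b) Every decoration is such a limit along the full sequence of primes.*

*(c) For every $\mathcal L$ and $0\le\delta\le1$, the sequence $\rho(\delta,p,\mathcal L)$ converges. Its limit is the minimum of $t(\mathcal L,\kappa)$ over decorations with $\kappa(\xi(1)=1)=\delta$.*

## 4. Ultraproducts and periodic polynomials

Fix primes $p_m\to\infty$ and a non-principal ultrafilter $\omega$. The ultraproduct $\mathbf A=\prod_\omega\mathbb Z_{p_m}$ is an uncountable field of characteristic $0$. We give each $\mathbf A^n$ the ultralimit of the uniform measures. Every bounded measurable function is almost everywhere an ultralimit [ESz], and densities and Gowers norms commute with ultralimits.

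Let $\mathbf Z\subseteq\mathbf R$ be the ultrapowers of $\mathbb Z\subseteq\mathbb R$, and let $\mathbf p=(p_m)\in\mathbf Z$. Put
$$B=\bigcup_{M\in\mathbb N}M^{-1}\mathbf Z,\qquad D=\bigcap_{M\in\mathbb N}M\mathbf Z.$$
Then $B$ is a $\mathbb Q$-algebra and $D$ is an ideal of $B$. For every lattice $\Gamma$ in $\mathfrak g$, its ultrapower $\boldsymbol\Gamma$ satisfies
$$\mathfrak g\otimes D\subseteq\boldsymbol\Gamma\subseteq\mathfrak g\otimes B.\tag{4}$$

Reduction modulo $\mathbf p$ is a homomorphism $B\to\mathbf A$ with kernel $\mathbf pB$. It maps $D$ onto $\mathbf A$, since the element $(-(p_m-1)!)_m$ of $D$ maps to $1$. Fix a $\mathbb Q$-subspace $W\subseteq D$ that maps bijectively to $\mathbf A$. Then $W$ is infinite dimensional and
$$B=W\oplus\mathbf pB.\tag{5}$$

For a $\mathbb Q$-subspace $C\subseteq\mathbf R$, let $\mathfrak g[C]$ be the set of polynomials in a variable $z$, of finite degree, with coefficients in $\mathfrak g\otimes C$. The logarithmic derivative $g^{-1}g'$ of $g\in\mathfrak g[\mathbf R]$ is
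$$\partial g=\sum_{l\ge0}\frac{(-\operatorname{ad}g)^l}{(l+1)!}\,g'.$$
It satisfies the product rule $\partial(gh)=e^{-\operatorname{ad}h}\partial g+\partial h$.

We take coordinates in a basis $\beta_1,\beta_2,\dots$ of $\mathfrak g$ such that $[\mathfrak g,\beta_c]$ lies in the span of the $\beta_l$ with $l>c$. Then
$$(\partial g)_c=g_c'+P_c(g_l,g_l':l<c),\tag{6}$$
where $P_c$ is a rational polynomial with no constant term. Successive integration shows that $\partial g=a$, $g(0)=0$ has a unique polynomial solution for each polynomial $a$. If the coefficients of $a$ lie in a $\mathbb Q$-algebra, with or without unit, then so do those of $g$.

Call $g\in\mathfrak g[\mathbf R]$ *periodic modulo $\Gamma$* if $g(x+\mathbf p)\boldsymbol\Gamma=g(x)\boldsymbol\Gamma$ for all $x\in\mathbf Z$. Such a $g$ is represented by real polynomials $g_m$ of bounded degree that are $p_m$-periodic modulo $\Gamma$ for $\omega$-almost all $m$. It therefore induces a measurable map
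$$\mathbf A\to G/\Gamma,\qquad x\mapsto\lim_\omega g_m(x_m)\Gamma.$$
If $g(0)=0$, we call this map a *nilmap*.

**Lemma 4.1.** *Let $g\in\mathfrak g[\mathbf R]$ and $a=\mathbf p\,\partial g$. If $a\in\mathfrak g[D]$, then $g$ is periodic modulo every lattice. If $g$ is periodic modulo some lattice, then $a\in\mathfrak g[B]$.*

*Proof.* Put $H(z,u)=g(z)^{-1}g(z+\mathbf pu)$. Then $H(z,0)=0$, and the logarithmic derivative of $H$ in $u$ is $a(z+\mathbf pu)$. If $a\in\mathfrak g[D]$, then $H$ has coefficients in $\mathfrak g\otimes D$, and (4) gives periodicity.

Now let $g$ be periodic. By (4), $H(x,1)\in\mathfrak g\otimes B$ for all $x\in\mathbb Z$, so interpolation gives $H(z,1)\in\mathfrak g[B]$. Assume inductively that $a_l\in B[z]$ for $l<c$. By (6), the coordinates $H_l$ with $l<c$ lie in $B[z,u]$, and
$$H_c(z,1)-\int_0^1a_c(z+\mathbf pu)\,du\in B[z].$$
Thus the integral belongs to $B[z]$. In the monomial basis, the operator $b\mapsto\int_0^1b(z+\mathbf pu)\,du$ is unitriangular with entries in $B$. Hence $a_c\in B[z]$. ∎

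**Lemma 4.2.** *Every nilmap is induced by a polynomial $g$ with $g(0)=0$ and $\mathbf p\,\partial g\in\mathfrak g[W]$.*

*Proof.* Start with any periodic $g$ that vanishes at $0$ and induces the nilmap. By lemma 4.1, $a=\mathbf p\,\partial g\in\mathfrak g[B]$. Suppose that $a_l\in W[z]$ for $l<c$. By (5) there is $b\in B[z]$ with $a_c-\mathbf pb\in W[z]$. Put $h(z)=-\bigl(\int_0^zb\bigr)\beta_c$. Then
$$\mathbf p\,\partial(gh)=e^{-\operatorname{ad}h}a-\mathbf pb\,\beta_c.$$
This lies in $\mathfrak g[B]$, and its first $c$ coordinates lie in $W[z]$. Since $h(0)=0$ and $D$ is an ideal, $h(x)\in\mathfrak g\otimes D\subseteq\boldsymbol\Gamma$ for all $x\in D$.

Replace $g$ by $gh$ and continue. At the end we have a polynomial $\tilde g$ with $\tilde g(0)=0$ and $\mathbf p\,\partial\tilde g\in\mathfrak g[W]$. It agrees with the original $g$ modulo $\boldsymbol\Gamma$ on $D$, and it is periodic by lemma 4.1. As $D$ maps onto $\mathbf A$, the two nilmaps coincide. ∎

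A *frame* is a sequence $w=(w_1,w_2,\dots)$ in $W$ that is linearly independent over $\mathbb Q$. Define $g_w\in\mathfrak f_{s,r}[\mathbf R]$ by
$$g_w(0)=0,\qquad\mathbf p\,\partial g_w=\sum_{i\le s,\ j\le r}i\,w_jz^{i-1}e_{ij}.\tag{7}$$
This is the truncated logarithm of Chen's series of iterated integrals [Ch] for the path $(w_jz^i/\mathbf p)_{i,j}$. The polynomials $g_w$ are periodic modulo every lattice, and by uniqueness they are compatible as $s,r$ vary. They therefore define a map
$$\phi_w:\mathbf A\to\Omega.$$

Uniqueness also gives $g_w(\lambda z)=\Delta_\lambda g_w(z)$. It follows that $g_w(z)=\sum_ic_iz^i$, where $c_i$ is homogeneous of degree $i$ and
$$c_i\equiv\mathbf p^{-1}\sum_jw_je_{ij}\quad\text{modulo commutators}.\tag{8}$$
Representing $x\in\mathbf A$ by an element of the $\mathbb Q$-space $D$, we also obtain
$$\phi_w(\lambda x)=\Delta_\lambda\phi_w(x)\qquad(\lambda\in\mathbb Q^\times).\tag{9}$$

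**Proposition 4.1.** *For countably many nilmaps there is a frame $w$ such that each of them is a continuous function of $\phi_w$.*

*Proof.* Represent the nilmaps as in lemma 4.2. Choose a frame whose span contains all coordinates of all coefficients of the polynomials $\mathbf p\,\partial g$. For each of these we can write
$$\mathbf p\,\partial g=\sum_{i\le d,\ j\le r}i\,w_jz^{i-1}b_{ij},\qquad b_{ij}\in\mathfrak g.$$
Put $b_{ij}=0$ for $i>d$ and take $s\ge d\dim\mathfrak g$. By nilpotency, $e_{ij}\mapsto b_{ij}$ extends to a homomorphism $\pi:\mathfrak f_{s,r}\to\mathfrak g$. Uniqueness of solutions gives $\pi(g_w)=g$. Choose a lattice $\Gamma'$ with $\pi(\Gamma')\subseteq\Gamma$. The nilmap is then $\phi_w$ followed by $\Omega\to F_{s,r}/\Gamma'\to G/\Gamma$. ∎

## 5. The nilsequence σ-algebra

We need two known results. In both, a polynomial map to $G$ is a polynomial map to the vector space $\mathfrak g\otimes\mathbb R$.

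**Equidistribution theorem** ([GT2, Theorem 8.6], in the equal sides case of the erratum, with $N\to\infty$). *Fix $G/\Gamma$, a continuous function $\Theta$ on it, $\epsilon>0$ and $n,d\in\mathbb N$. There is a finite set $E$ of nonzero horizontal characters with the following property. If $g:\mathbb Z^n\to G$ is a polynomial of degree at most $d$ and*
$$\limsup_{N\to\infty}\Bigl|\mathbb E_{x\in[N]^n}\Theta(g(x)\Gamma)-\int\Theta\,d\mu\Bigr|>\epsilon,$$
*then $\eta\circ g$ is constant modulo $1$ for some $\eta\in E$.*

**Periodic inverse theorem** ([CSi, Theorem 3.3], based on [Sz2]; see also [GTZ], [M], [CSz3]). *For $s\ge1$ and $\epsilon>0$ there are a constant $C$ and finitely many nilmanifolds with the following property. If $f:\mathbb Z_p\to\mathbb C$ has $|f|\le1$ and $\|f\|_{U_{s+1}}\ge\epsilon$, then*
$$|\mathbb E_xf(x)\Theta(g(x)\Gamma)|\ge1/C.$$
*Here $G/\Gamma$ is one of these nilmanifolds, $\Theta$ has supremum and Lipschitz norms at most $C$, and $g$ is a polynomial of degree at most $s$ that is $p$-periodic modulo $\Gamma$.*

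In the second theorem we may assume $g(0)=0$. To see this, write $g(0)=c\gamma$ with $c$ in a fixed compact set and $\gamma\in\Gamma$. Then replace $g$ by $c^{-1}g\gamma^{-1}$ and $\Theta$ by $\Theta(c\,\cdot)$.

**Proposition 5.1.** *For every frame $w$ and every $\mathcal L$, the distribution of $(\phi_w(L_j(x)))_j$ for random $x\in\mathbf A^n$ is $\mu^{\mathcal L}$. In particular $\phi_w$ is measure preserving, and composition with $\phi_w$ preserves all densities.*

*Proof.* It suffices to work on one level. Write $\mathfrak f=\mathfrak f_{s,r}$. Since $[a\otimes v,b\otimes v']=[a,b]\otimes vv'$, the subspaces $e_{ij}\otimes V_i$ generate $\mathfrak f^{\mathcal L}$. For the same reason, $([\mathfrak f,\mathfrak f]\cap\mathfrak f_i)\otimes V_i$ lies in the commutator subalgebra of $\mathfrak f^{\mathcal L}$.

The polynomial
$$\Psi(x)=(g_w(L_j(x)))_j=\sum_ic_i\otimes\mathcal L(x)^i$$
takes values in $\mathfrak f^{\mathcal L}\otimes\mathbf R$. Its components $\Psi_m$ are $p_m$-periodic in each variable modulo $\Gamma^k\cap\mathfrak f^{\mathcal L}$, for $\omega$-almost all $m$. So their averages over $\mathbb Z_{p_m}^n$ are the limits of their averages over $[N]^n$.

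Suppose that the distribution is not $\mu^{\mathcal L}$. The equidistribution theorem gives a single nonzero horizontal character $\eta$ of $\mathfrak f^{\mathcal L}$ such that $\eta\circ\Psi_m$ is constant modulo $1$ for $\omega$-almost all $m$. Since $\Psi(0)=0$, formula (8) gives, for every $x\in\mathbb Z^n$,
$$\mathbf p^{-1}\sum_jQ_j(x)w_j=\eta(\Psi(x))\in\mathbf Z,\qquad Q_j(x):=\sum_i\eta\bigl(e_{ij}\otimes\mathcal L(x)^i\bigr)\in\mathbb Q.$$
By (5) and the independence of the $w_j$, all $Q_j(x)$ vanish. Separating homogeneous parts shows that $\eta$ vanishes on every $e_{ij}\otimes V_i$. Thus $\eta=0$, a contradiction. ∎

Let $\mathcal N$ be the σ-algebra on $\mathbf A$ generated by all nilmaps. It takes the place of the Fourier σ-algebra of [Sz1].

**Theorem 6.** *For countably many measurable functions $f_l:\mathbf A\to[0,1]$ there is a frame $w$ with the following property. Define $h_l:\Omega\to[0,1]$ by $h_l\circ\phi_w=\mathbb E(f_l|\phi_w)$. Then all Gowers norms of $f_l-h_l\circ\phi_w$ vanish. Moreover, for every $\mathcal L$ of finite complexity and all $l_1,\dots,l_k$,*
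$$t(\mathcal L,(f_{l_j})_j)=t(\mathcal L,(h_{l_j})_j).$$

*Proof.* Taking ultralimits in the inverse theorem shows that a bounded function with a nonzero Gowers norm correlates with a continuous function of a nilmap. Here we use that the functions $\Theta$ have a uniform ultralimit, by the Arzelà–Ascoli theorem. Hence all Gowers norms of $f_l-\mathbb E(f_l|\mathcal N)$ vanish.

Each $\mathbb E(f_l|\mathcal N)$ is measurable with respect to countably many nilmaps. Apply proposition 4.1 to all of these. Since $\phi_w$ is itself $\mathcal N$-measurable, we get $\mathbb E(f_l|\mathcal N)=\mathbb E(f_l|\phi_w)$.

For $\mathcal L$ of finite complexity, the generalized von Neumann inequality [GT1], [GW] gives a $d$ such that $|t(\mathcal L,(u_j)_j)|\le\min_j\|u_j\|_{U_d}$ for functions bounded by $1$ on large groups $\mathbb Z_p$. It therefore holds on $\mathbf A$. So we may replace the $f_{l_j}$ by $h_{l_j}\circ\phi_w$ one at a time, and proposition 5.1 finishes the proof. ∎

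## 6. Proofs of theorems 2, 3, 5

We begin with a reduction for theorems 2(b) and 5(b). Fix finitely many configurations and an error bound. It is enough to show that every sequence $p_m\to\infty$ has a term for which some subset of $\mathbb Z_{p_m}$ has the required densities up to this error. Then only finitely many primes are exceptional, and a diagonal choice gives the sets $S_p$.

*Proof of theorem 2.* Apply theorem 6 to $\lim_\omega f_m$. We get $f:\Omega\to[0,1]$ with $t(\mathcal L,f)=\lim_\omega t(\mathcal L,f_m)$ for every $\mathcal L$ of finite complexity. There are countably many configurations, so (a) follows.

For (b), take any frame and write $f\circ\phi_w=\lim_\omega f_m$ almost everywhere, with $f_m:\mathbb Z_{p_m}\to[0,1]$. By proposition 5.1, $\lim_\omega t(\mathcal L,f_m)=t(\mathcal L,f)$. Put each $x$ into a random set $S$ independently with probability $f_m(x)$. The forms are distinct and nonzero, so $t(\mathcal L,S)$ has mean $t(\mathcal L,f_m)+O(1/p_m)$ and variance $O(1/p_m)$. Chebyshev's inequality gives the required sets. ∎

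Theorem 3 rests on the next proposition. Pulling functions back along equidistributed maps is the method of [CSz1]. Freeness provides such maps in every degree.

**Proposition 6.1.** *For every measurable $h:\Omega\to[0,1]$ there are continuous functions $f_m:X_s\to[0,1]$ such that $t(\mathcal L,f_m)\to t(\mathcal L,h)$ for all $\mathcal L$ of complexity at most $s$.*

*Proof.* By lemma 3.1, inequality (2) and a diagonal argument, we may assume that $h$ is a continuous function on a level $F_{s,r}/\Gamma$. Define degree preserving homomorphisms
$$\pi_m:\mathfrak f_{s,1}\to\mathfrak f_{s,r},\qquad\pi_m(e_{i1})=\sum_{j=1}^r(m!)^je_{ij}.$$
For large $m$ we have $\pi_m(\Gamma_s)\subseteq\Gamma$, so $f_m=h\circ\pi_m$ is a continuous function on $X_s$. Applied coordinatewise, $\pi_m$ sends $\mathfrak f_{s,1}^{\mathcal L}$ into $\mathfrak f_{s,r}^{\mathcal L}$.

Choose $\theta\in\mathfrak f_{s,1}^{\mathcal L}\otimes\mathbb R$ on which no nonzero horizontal character takes an integer value. Its powers are equidistributed in $X_s^{\mathcal L}$. Hence $t(\mathcal L,f_m)$ is the limiting average of $h^{\otimes k}$ along the powers of $\pi_m(\theta)$.

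Suppose that $t(\mathcal L,f_m)$ does not tend to $t(\mathcal L,h)$. The equidistribution theorem gives a nonzero horizontal character $\eta$ of $\mathfrak f_{s,r}^{\mathcal L}$ with $\eta(\pi_m(\theta))\in\mathbb Z$ for infinitely many $m$. For these $m$, the choice of $\theta$ forces $\eta\circ\pi_m=0$. Thus
$$\sum_j(m!)^j\eta(e_{ij}\otimes v)=0\qquad(i\le s,\ v\in V_i).$$
A polynomial with infinitely many roots is zero. So $\eta$ vanishes on the generators of $\mathfrak f_{s,r}^{\mathcal L}$, a contradiction. ∎

*Proof of theorem 3.* A sequence of counterexamples to the first claim with $p\to\infty$ would contradict theorem 2(a) and proposition 6.1. For the second claim, choose finitely many functions on $X_s$ whose density vectors form an $\epsilon/2$-net among all such vectors. Lift them to $\Omega$ and apply theorem 2(b). ∎

*Proof of theorem 5(a) and (b).* For (a), let $\mathbf S=\prod_\omega S_m$ and define $\xi_x\in\Sigma$ by $\xi_x(\nu)=1_{\mathbf S}(\nu x)$. Apply theorem 6 to the countably many functions
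$$f_\Lambda(x)=\prod_{\lambda\in\Lambda}1_{\mathbf S}(\lambda x).$$
Let $\kappa$ be the distribution of $(\phi_w(x),\xi_x)$. Multiplication by $\lambda\in\mathbb Q^\times$ preserves the measure on $\mathbf A$, so $\kappa$ is a decoration by (9). We have $\kappa_\Lambda\circ\phi_w=\mathbb E(f_\Lambda|\phi_w)$. Therefore
$$\lim_\omega t(\mathcal L,S_m)=t(\mathcal L_0,(f_{\Lambda_j})_j)=t(\mathcal L,\kappa),$$
and we pass to a subsequence.

For (b) we use a standard random substitute for a Rokhlin tower. See [AC] for the use of such towers in related problems. Fix $\kappa$, finitely many configurations, $\epsilon>0$ and a frame $w$. Let $\Lambda^*$ be the union of the sets $\Lambda_j$ that occur. Since $\mathbb Q^\times$ is abelian, there is a finite nonempty $T\subseteq\mathbb Q^\times$ with
$$\sum_{\lambda\in\Lambda^*}|T\triangle\lambda T|\le\epsilon|T|.$$
Consider the conditional distribution of $\xi|_T$ given $y=\phi_w(b)$. As a function of $b\in\mathbf A$, it is almost everywhere the ultralimit of maps $b\mapsto\kappa^{m,b}$ from $\mathbb Z_{p_m}$ to the probability measures on $\{0,1\}^T$.

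Let $p=p_m$ be so large that $T\cup\Lambda^*T$ reduces injectively into $\mathbb Z_p^\times$. Give each $b\in\mathbb Z_p^\times$ a uniform label in $[0,1]$ and a pattern $\xi^b$ with distribution $\kappa^{m,b}$, all independently. For $x\ne0$, let $b(x)$ be the element of $xT^{-1}$ with the smallest label, and write $x=\nu(x)b(x)$ with $\nu(x)\in T$. Put
$$S=\{x\ne0:\xi^{b(x)}(\nu(x))=1\}.$$

Fix $x\ne0$. With probability at least $1-\epsilon$, we have $b(\lambda x)=b(x)$ and hence $\nu(\lambda x)=\lambda\nu(x)$ for all $\lambda\in\Lambda^*$. Let $\Lambda\subseteq\Lambda^*$ and condition on the labels. We see that $q_{m,\Lambda}(x):=\mathbb P(\Lambda x\subseteq S)$ is within $\epsilon$ of a convex combination of the numbers
$$\kappa^{m,x/\nu}(\xi=1\text{ on }\nu\Lambda),\qquad\nu\in T,\ \nu\Lambda\subseteq T.$$
By (3) and (9), the ultralimit of each of these is almost everywhere
$$\kappa_{\nu\Lambda}(\phi_w(x/\nu))=\kappa_\Lambda(\phi_w(x)).$$
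Proposition 5.1 now gives
$$\bigl|\lim_\omega t(\mathcal L_0,(q_{m,\Lambda_j})_j)-t(\mathcal L,\kappa)\bigr|\le k\epsilon.$$

The event $\Lambda x\subseteq S$ depends only on the random data in $x\Lambda^*T^{-1}$. No two forms of $\mathcal L_0$ are proportional. So for all but an $O(1/p)$ fraction of pairs $x,x'\in\mathbb Z_p^n$, the $2k$ sets $L_j(x)\Lambda^*T^{-1}$ and $L_j(x')\Lambda^*T^{-1}$ are disjoint. Consequently $t(\mathcal L,S)$ has mean $t(\mathcal L_0,(q_{m,\Lambda_j})_j)+O(1/p)$ and variance $O(1/p)$. Chebyshev's inequality proves (b). ∎

Part (c) is proved together with theorem 1 in chapter 8.

## 7. Proof of theorem 4

We will recover a continuous map $Y\to X_s$ from the densities and study its effect on fundamental groups. Let
$$\mathcal Q=\{x+v\cdot h:v\in\{0,1\}^{s+1}\}$$
be the cube configuration. The space $V_i(\mathcal Q)$ consists of the polynomial functions of degree at most $i$ on $\{0,1\}^{s+1}$. Let $V_i^0$ be the subspace of those vanishing at $0$.

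A filtered nilmanifold $Y$ of degree at most $s$ is a compact $s$-step nilspace of finite rank, and $Y^{\mathcal Q}$ is its set of $(s+1)$-cubes [Ca]. In particular, the coordinate $y_0$ of a point of $Y^{\mathcal Q}$ is determined by the other coordinates. By compactness it is a continuous function of them. We also need the following special case of [CSz3, Theorem 4.2].

**Stability theorem.** *Let $X,Y$ be filtered nilmanifolds of degree at most $s$, and fix a metric on $X$. For every $\epsilon>0$ there is $\epsilon'>0$ with the following property. Suppose that a Borel map $\psi:Y\to X$ sends all points of $Y^{\mathcal Q}$, apart from a set of measure at most $\epsilon'$, to within $\epsilon'$ of $X^{\mathcal Q}$. Then there is a continuous $\psi':Y\to X$ that sends $Y^{\mathcal Q}$ into $X^{\mathcal Q}$ and satisfies $\int\operatorname{dist}(\psi,\psi')\,d\mu\le\epsilon$.*

Let $K$ be the group with Lie algebra $\sum_i\mathfrak g_{(i)}\otimes V_i^0$. It is normalized by the diagonal copy of $G$. For $y\in Y$, let $\mu_y$ be the invariant probability measure on the compact orbit $K(y,\dots,y)$. The diagonal action of $g\in G$ sends $\mu_y$ to $\mu_{gy}$, so $\mu_y$ is weakly continuous in $y$. Its marginal at each $v\ne0$ is $\mu$.

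For bounded Borel functions $(h_v)_{v\ne0}$ define the dual function, as in [HK], by
$$\mathcal D(h_v)(y)=\int\prod_{v\ne0}h_v(y_v)\,d\mu_y.$$
For functions bounded by $1$ we have
$$\|\mathcal D(h_v)-\mathcal D(h_v')\|_\infty\le\sum_v\|h_v-h_v'\|_1.\tag{10}$$
Approximating the $h_v$ by continuous functions shows that every dual function is continuous.

We define formal expressions in a function symbol $f$, called *terms*. The constant $1$ is a term, and a product of terms is a term. If each $h_v$ is either $f$ or a term, then $\mathcal D(h_v)$ is a term. There are countably many terms. For measurable $f:Y\to[0,1]$, each term $\tau$ gives a continuous function $\tau(f):Y\to[0,1]$.

**Lemma 7.1.** *For all terms $(\tau_v)_{v\in\{0,1\}^{s+1}}$ there is a translation invariant $\mathcal L$ of complexity at most $s$ such that $t(\mathcal Q,(\tau_v(f))_v)=t(\mathcal L,f)$ for all $Y$ and $f$. Here we allow the empty configuration, of density $1$.*

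*Proof.* Let $\mathcal L$ be translation invariant. Form $\mathcal L'$ by attaching a cube at $L_j$, that is, by adding the forms $L_j+v\cdot h$ with $v\ne0$ and new variables $h$. Taking products of vectors in $V_1(\mathcal L')$ gives
$$V_i(\mathcal L')=V_i(\mathcal L)\oplus V_i^0.$$
Here the first summand is extended to the new coordinates by copying coordinate $j$, and the second is zero on the old coordinates. Since $V_{s+1}^0$ contains all functions vanishing at $0$, attaching a cube preserves complexity at most $s$. It also preserves translation invariance.

The same formula shows that $G^{\mathcal L'}=G^{\mathcal L}\ltimes K$. Sample $(y_l)_l$ from $\mu^{\mathcal L}$, and then sample the new coordinates from $\mu_{y_j}$. The resulting measure lives on $Y^{\mathcal L'}$ and is invariant under both factors, so it is $\mu^{\mathcal L'}$.

Thus a factor $\mathcal D(h_v)$ at the form $L_j$ can be removed by attaching a cube and placing the $h_v$ on its new forms. Start from $\mathcal Q$ and repeat until every form carries $f$ or $1$. Then delete the forms carrying $1$. This does not change the density, because the measure of a subconfiguration is the corresponding marginal. ∎

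**Lemma 7.2.** *If $f:X_s\to[0,1]$ is a Borel injection, then the functions $\tau(f)$ separate the points of $X_s$.*

*Proof.* Let $\mathcal A$ be the uniform closure of their real span. It is an algebra containing the constants. Let $\mathcal B$ be the σ-algebra that it generates. Every bounded real $\mathcal B$-measurable function is an $L^1$ limit of uniformly bounded elements of $\mathcal A$. By multilinearity and (10), $\mathcal D(h_v)\in\mathcal A$ whenever each $h_v$ is either $f$ or such a function.

Put $u=f-\mathbb E(f|\mathcal B)$. Then $\mathcal D(u,\dots,u)\in\mathcal A$, so
$$t(\mathcal Q,u)=\int u\,\mathcal D(u,\dots,u)\,d\mu=0.$$
The Gowers–Cauchy–Schwarz inequality holds on $\mathbf A$, and hence on $X_s$ by proposition 5.1. It shows that $u(y_0)$ is orthogonal in $L^2(\mu^{\mathcal Q})$ to every product $\prod_{v\ne0}h_v(y_v)$ of bounded functions. As $y_0$ is a function of the other coordinates, $u=0$ almost everywhere.

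A Borel injection generates the Borel σ-algebra. So $\mathcal B$ is the Borel σ-algebra modulo null sets, and all real dual functions belong to $\mathcal A$.

Now let $y\ne y'$. The projections of $\mu_y$ and $\mu_{y'}$ to the coordinates $v\ne0$ have disjoint supports. Hence some product $\prod_{v\ne0}h_v(y_v)$ has different integrals under the two measures. The corresponding dual function separates $y$ from $y'$, and therefore so does some $\tau(f)$. ∎

*Proof of theorem 4.* Fix a Borel injection $f:X_s\to[0,1]$, and let $S_p$ be the sets given by theorem 2(b) for its lift to $\Omega$. Let $Y$ and $f_m$ be as in the statement. By lemma 3.1 we may divide by $G_{(s+1)}$, and so assume that $Y$ has degree at most $s$.

Define
$$\iota=(\tau(f))_\tau:X_s\to[0,1]^{\mathbb N},\qquad\iota_m=(\tau(f_m))_\tau:Y\to[0,1]^{\mathbb N}.$$
By lemma 7.2, $\iota$ is a topological embedding. Consider the image of $\mu_Y^{\mathcal Q}$ under $\iota_m$ and the image of $\mu_{X_s}^{\mathcal Q}$ under $\iota$. By lemma 7.1, all moments of the former converge to those of the latter. So these measures converge weakly.

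Choose a Borel nearest point map from $[0,1]^{\mathbb N}$ to $\iota(X_s)\cong X_s$. It is continuous at every point of $\iota(X_s)$. Composing it with $\iota_m$ gives Borel maps $\psi_m:Y\to X_s$ with
$$(\psi_m)_*\mu_Y^{\mathcal Q}\to\mu_{X_s}^{\mathcal Q}\quad\text{weakly}.\tag{11}$$
By the stability theorem, for large $m$ we can change $\psi_m$ by $o(1)$ in mean distance so that it is continuous and sends $Y^{\mathcal Q}$ into $X_s^{\mathcal Q}$. This preserves (11).

Let $\chi_i:X_s\to\mathbb R/\mathbb Z$ be the coefficient of $e_{i1}$ modulo commutators. For a function $\alpha$ with values in an abelian group, let $\sigma_j\alpha$ be the function on cubes given by the alternating sum of $\alpha$ over the face $\{0,1\}^j\times\{0\}^{s+1-j}$. By the description of $V_i(\mathcal Q)$, we have $\sigma_j\chi_i=0$ for $i<j$, while $\sigma_j\chi_j$ is uniformly distributed. Fix a large $m$ and put $\psi=\psi_m$ and $\alpha_i=\chi_i\circ\psi$. Then on $Y^{\mathcal Q}$,
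$$\sigma_j\alpha_i=0\quad(i<j\le s+1),\qquad\sigma_j\alpha_j\text{ is not constant}\quad(j\le s).\tag{12}$$

We claim that the image of
$$\Gamma=\pi_1(Y)\xrightarrow{\ \psi_*\ }\pi_1(X_s)=\Gamma_s\xrightarrow{\ (\chi_i)_*\ }\mathbb Z^s$$
has rank $s$. Otherwise some integer combination $\alpha=\sum_{i\le j}n_i\alpha_i$ with $n_j\ne0$ is trivial on $\pi_1(Y)$. It then lifts to a continuous function $\tilde\alpha:Y\to\mathbb R$.

By (12), $\sigma_{s+1}\tilde\alpha$ is integer valued. It vanishes on constant cubes and $Y^{\mathcal Q}$ is connected, so it is zero. For $g\in G$, $y\in Y$ and $l\in\mathbb Z$, the point $(g^{l+v_1+\dots+v_{s+1}}y)_v$ lies in $Y^{\mathcal Q}$. Hence $l\mapsto\tilde\alpha(g^ly)$ is a polynomial. It is bounded, so it is constant. Since $G$ acts transitively, $\alpha$ is constant.

Now (12) gives $n_j\sigma_j\alpha_j=\sigma_j\alpha=0$. By connectedness $\sigma_j\alpha_j$ is constant, which contradicts (12). This proves the claim.

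By Mal'cev's theorem, $\psi_*$ extends to a homomorphism of Lie groups $G\to F_{s,1}$. By the claim it is surjective modulo commutators. Since $F_{s,1}$ is nilpotent, it is surjective. ∎

## 8. Proof of theorem 1

The deduction follows the one in [Sz1]. Let $f:\Omega_s\to[0,1]$ have mean $\delta$, and take the sets $S_p$ from theorem 2(b). The configuration $\{x\}$ shows that $|S_p|/p\to\delta$. Adding $o(p)$ points makes $|S_p|\ge\delta p$ and changes $t(\mathcal L,S_p)$ by $o(1)$. Thus
$$\limsup_p\rho(\delta,p,\mathcal L)\le t(\mathcal L,f).$$

For the other direction, take minimizing sets of size $\lceil\delta p\rceil$ along primes that realize $\liminf_p\rho(\delta,p,\mathcal L)$. Theorem 2(a) gives a function on $\Omega$ with mean $\delta$ whose density equals this lower limit. By lemma 3.1, its conditional expectation on $\Omega_s$ has the same mean and density. So the limit exists and the minimum is attained. The same argument, using parts (a) and (b) of theorem 5 in place of theorem 2, proves theorem 5(c).

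Functions on $X_s$ lift to $\Omega_s$, so the infimum in theorem 1 is at least the minimum. Apply proposition 6.1 to a minimizer. The resulting continuous functions have means tending to $\delta$. Taking convex combinations with $0$ or $1$ makes their means exactly $\delta$, and changes them by $o(1)$ in $L^1$. By (2), their densities still tend to the minimum. ∎

## 9. Connection to the Fourier limit and concluding remarks

The limit in the metric $d$ is the degree one part of our limit. Let $(f_m)$ be $d$-convergent, and let $f$ be the function constructed in the proof of theorem 2(a). The map $\mathbf A\to\Omega_1$ induced by $\phi_w$ is a measure preserving homomorphism given by linear characters. By theorem 6, and by lemma 3.1 applied to parallelograms, the function $\lim_\omega f_m-\mathbb E(f|\Omega_1)\circ\phi_w$ has zero $U_2$ norm. The ultraproduct description of $d$-convergence in [Sz1] therefore identifies the $d$-limit with $\mathbb E(f|\Omega_1)$.

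Candela and Szegedy showed with a complex valued function that the circle is not a model in complexity $2$. They asked for a $[0,1]$-valued example, possibly using more configurations [CSz1, Section 2.1]. Theorem 4 with $s=2$ gives a $\{0,1\}$-valued one.

Theorem 4 concerns joint densities. It leaves open whether, for one particular configuration such as the four term progression, the infimum in theorem 1 can be computed on a smaller nilmanifold.
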